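\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\divergenz}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\into{\int_{\Omega}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}

\title[A short proof of global a priori bounds]{A short proof of global a priori bounds for quasilinear parabolic equations with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Winkert and Zacher on global bounds for weak sub- and supersolutions of quasilinear parabolic problems with $p(t,x)$-growth and a nonlinear boundary condition. The Sobolev and trace inequalities in $W^{1,1}$, applied to one variable power of the solution, lead to a De Giorgi recursion with the fixed exponent $1+1/N$, so the variable exponents need not be localized. The energy inequality comes from an explicit test function.
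\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the boundedness of weak solutions to
\begin{equation}\label{problem}
\begin{aligned}
 u_t-\divergenz \cA(t,x,u,\nabla u)&=\cB(t,x,u,\nabla u)\quad &&\text{in } Q_T=(0,T)\times\Omega,\\
 \cA(t,x,u,\nabla u)\cdot\nu&=\cC(t,x,u) &&\text{on } \Gamma_T=(0,T)\times\Gamma,\\
 u(0,\cdot)&=u_0 &&\text{in } \Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$, $T>0$ and $u_0\in L^2(\Omega)$. The model case is the $p(t,x)$-Laplacian, $\cA=|\nabla u|^{p(t,x)-2}\nabla u$. We work under the hypotheses of Winkert-Zacher \cite{WZ}. The arguments $(t,x)$ of the exponents are suppressed, and $p'=p/(p-1)$.

\begin{enumerate}[leftmargin=0.8cm]
\item[(H)] The exponents $p,q_1\in C(\overline{Q}_T)$ and $q_2\in C(\overline{\Gamma}_T)$ satisfy
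\[
 1<p\le q_1<p^*:=p\,\frac{N+2}{N}\ \text{ on }\overline{Q}_T,\qquad
 p\le q_2<p_*:=p^*-\frac2N\ \text{ on }\overline{\Gamma}_T.
\]
The maps $\cA,\cB,\cC$ are Carath\'eodory functions, and there are positive constants $a_i,b_i,c_i$ such that
\begin{align*}
 \text{(H1)}\quad &|\cA(t,x,s,\xi)|\le a_0|\xi|^{p-1}+a_1|s|^{q_1/p'}+a_2,\\
 \text{(H2)}\quad &\cA(t,x,s,\xi)\cdot\xi\ge a_3|\xi|^{p}-a_4|s|^{q_1}-a_5,\\
 \text{(H3)}\quad &|\cB(t,x,s,\xi)|\le b_0|\xi|^{p(q_1-1)/q_1}+b_1|s|^{q_1-1}+b_2,\\
 \text{(H4)}\quad &|\cC(t,x,s)|\le c_0|s|^{q_2-1}+c_1
\end{align*}
for all $s\in\R$, $\xi\in\R^N$ and almost all $(t,x)$ in $Q_T$, respectively $\Gamma_T$.
\item[(P)] There is $\Lambda>0$ such that, for distinct $(t,x),(t',x')\in Q_T$,
\[
 |p(t,x)-p(t',x')|\le\frac{\Lambda}{\log\left(e+(|t-t'|+|x-x'|)^{-1}\right)}.
\]
\end{enumerate}

Solutions and test functions are taken from the spaces
\begin{align*}
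 \cW&=\left\{v\in C([0,T];L^2(\Omega)): |\nabla v|\in L^{p(\cdot,\cdot)}(Q_T)\right\},\\
 \cV&=\left\{v\in W^{1,2}([0,T];L^2(\Omega)): |\nabla v|\in L^{p(\cdot,\cdot)}(Q_T)\right\}.
\end{align*}
We call $u\in\cW$ a {\bf weak subsolution} of \eqref{problem} if
\begin{equation}\label{weak}
\begin{split}
 &-\into u_0\,\ph(0)\,dx-\int_{Q_T}u\,\ph_t\,dxdt+\int_{Q_T}\cA\cdot\nabla\ph\,dxdt\\
 &\le\int_{Q_T}\cB\,\ph\,dxdt+\int_{\Gamma_T}\cC\,\ph\,d\sigma dt
\end{split}
\end{equation}
for every nonnegative $\ph\in\cV$ with $\ph(T)=0$. In this formula and below, $\cA,\cB,\cC$ are evaluated along $u$, and $\sigma$ is the surface measure. The reverse inequality defines a {\bf weak supersolution}, and equality a {\bf weak solution}. With $y_+=\max(y,0)$, put
\[
 I(u)=\int_{Q_T}u_+^{q_1}\,dxdt+\int_{\Gamma_T}u_+^{q_2}\,d\sigma dt .
\]
This quantity is finite for all $u\in\cW$, see Corollary \ref{integrability}.

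\begin{theorem}\label{main}
Assume (H) and (P). There are constants $\beta=\beta(p,q_1,q_2)>0$ and
\[
 C=C(p,q_1,q_2,a_3,a_4,a_5,b_0,b_1,b_2,c_0,c_1,N,\Omega,T)\ge1
\]
with the following properties.
\begin{enumerate}[leftmargin=0.8cm]
\item[(A)] If $\esssup_\Omega u_0<\infty$, every weak subsolution $u$ of \eqref{problem} satisfies
\[
 u\le2\max\Big(\esssup_\Omega u_0,\ C\,[1+I(u)]^\beta\Big)\quad\text{a.e. in $Q_T$ and a.e. on $\Gamma_T$.}
\]
\item[(B)] If $\essinf_\Omega u_0>-\infty$, every weak supersolution $u$ of \eqref{problem} satisfies
\[
 u\ge-2\max\Big(-\essinf_\Omega u_0,\ C\,[1+I(-u)]^\beta\Big)\quad\text{a.e. in $Q_T$ and a.e. on $\Gamma_T$.}
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{WZ}, except that the factor $2^{\alpha(T)}$ appearing there is replaced by $2$. As in that paper, dependence on the functions $p,q_1,q_2$ includes dependence on the dimension. In particular, weak solutions with $u_0\in L^\infty(\Omega)$ are bounded in $Q_T$ and on $\Gamma_T$. Our argument also covers \cite[Theorem 1.3]{WZ}.

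\begin{theorem}\label{autonomous}
For $p$ independent of $t$, hypothesis (P) can be omitted from Theorem \ref{main}.
\end{theorem}

The proof in \cite{WZ} obtains a parabolic trace embedding from a fractional Gagliardo-Nirenberg inequality and Besov space traces. It regularizes the weak formulation with the help of extension operators for variable exponent spaces. It then freezes the exponents on small cylinders, estimates interior and boundary level sets in turn, applies an iteration lemma with two exponents, and repeats this over successive time intervals. Two observations make all these steps unnecessary.

The first concerns the function
\[
 g=u^{r-1}(u-k)_+,
\]
where $r(t,x)$ is a polynomial slightly below $p_*$. The condition $r<p_*$ is equivalent to $(r-1)p'<r+2/N$. By Young's inequality, $g+|\nabla g|$ is therefore bounded \emph{pointwise} by $|\nabla u|^p$ and a subcritical power of $u$. The $W^{1,1}$ trace inequality for $g$ disposes of the boundary term. The $W^{1,1}$ Sobolev inequality for the same $g$ gives a recursion with exponent $1+1/N$. This exponent does not involve $p$, so a single iteration on all of $Q_T$ suffices.

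The second is that the energy inequality follows by inserting into \eqref{weak} an average of the truncated solution, taken over length $h$ in time and length $h^3$ in space. The spatial error is then negligible even after division by $h$, and the time derivative is handled by convexity.

Several of the ingredients are known. The iteration is that of De Giorgi \cite{DG}, in the form found in Lady\v{z}enskaja-Solonnikov-Ural'ceva \cite[Chapter II]{LSU}. Applying a $W^{1,1}$ inequality to a power of a function is the classical route to Sobolev inequalities, see Nirenberg \cite{Nirenberg}. For sufficiently regular variable exponents this was done by Fan-Shen-Zhao \cite{FSZ} and, for traces, by Fan \cite{Fan}. The convexity argument for time differences is taken from Alt-Luckhaus \cite{AL}, and the combination of Jensen's inequality with (P) from Zhikov \cite{Zhikov} and Diening \cite{Diening}. Steklov averages were combined with spatial mollifiers for $p(t,x)$-equations by Alkhutov-Zhikov \cite{AZ}, and a smoothing operator of this kind is also used in \cite{WZ}. For integration by parts in time under more general growth we refer to Chlebicka-Gwiazda-Zatorska-Goldstein \cite{CGZ} and Bul\'i\v{c}ek-Gwiazda-Skrzeczkowski \cite{BGS}.

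The localization method of \cite{WZ} comes from the elliptic paper Winkert-Zacher \cite{WZell}, and Ho-Kim-Winkert-Zhang \cite{HKWZ} extended it to elliptic problems with critical growth. Later parabolic results include global boundedness and H\"older continuity for $p(t,x)$-Laplace equations by Ding-Zhang-Zhou \cite{DZZ}, and local bounds for doubly nonlinear equations by Ciani-Savchenko-Skrypnik-Zozulia \cite{CSSZ}. We know of no proof of Theorem \ref{main} other than the original one.

Section \ref{sec:prelim} contains the embedding inequalities and Section \ref{sec:smoothing} the energy inequality. The iteration is carried out in Section \ref{sec:proof}.

\section{Preliminaries and parabolic embeddings}\label{sec:prelim}

The only embedding theorem we quote is the following: on a bounded Lipschitz domain,
\begin{equation}\label{W11}
 \|g\|_{L^{N/(N-1)}(\Omega)}+\|g\|_{L^1(\Gamma)}\le C_\Omega\|g\|_{W^{1,1}(\Omega)}\quad\text{for all }g\in W^{1,1}(\Omega),
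\end{equation}
see Evans-Gariepy \cite[Chapter 4]{EG}. We also use the chain rule for Sobolev functions and the fact that traces commute with truncation and with smooth operations on bounded functions. Elements of $\cW$ belong to $L^1(0,T;W^{1,1}(\Omega))$ and so have traces in $L^1(\Gamma_T)$. The space $L^{p(\cdot,\cdot)}(Q_T)$ consists of the measurable $f$ with $\int_{Q_T}|f|^p\,dxdt<\infty$. It is reflexive, with dual $L^{p'(\cdot,\cdot)}(Q_T)$, see \cite[Section 3.4]{DHHR}.

The letters $M,M_i\ge1$ denote constants depending only on the quantities on which $C$ may depend in Theorem \ref{main}, and $M_\eps$ may also depend on $\eps$. The value of $M$ can change from line to line.

By (H), compactness and the Weierstrass approximation theorem, we can fix a polynomial $r=r(t,x)$, uniformly close to $p_*$, with
\begin{equation}\label{choice}
 \max\Big(1,\,q_1-\frac2N\Big)<r<p_*\ \text{ on }\overline{Q}_T,\qquad q_2<r\ \text{ on }\overline{\Gamma}_T.
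\end{equation}
Since $r-1<p_*-1=(p-1)(1+2/N)$, we have
\[
 (r-1)p'=r-1+\frac{r-1}{p-1}<r+\frac2N .
\]
Hence the definitions
\begin{equation}\label{qdelta}
 q=\max\Big(q_1,\ (r-1)p',\ r+\frac1N\Big),\qquad
 \delta=\min_{\overline{Q}_T}\Big(r+\frac2N-q\Big)
\end{equation}
give a continuous function $q$ and a number $\delta\in(0,1/N]$. We write $q^+=\max_{\overline{Q}_T}q$ and $\gamma=q^+/(N\delta)>1$.

For $w\in\cW$ and $k\ge1$ let
\begin{align*}
 E(w,k)&=\sup_{0<t\le T}\into(w-k)_+^2\,dx+\int_{\{w>k\}}|\nabla w|^p\,dxdt<\infty,\\
 F(w,k)&=\int_{\{w>k\}}w^q\,dxdt,
\end{align*}
where $\{w>k\}$ is taken in $Q_T$. Products containing the factor $(w-k)_+$ are read as zero where $w\le k$.

\begin{proposition}\label{embedding}
Let $w\in\cW$, $l>k\ge1$ and $\eps>0$, and write $E=E(w,k)$, $F=F(w,k)$. Then
\begin{align}
 \int_{\Gamma_T}w^{r-1}(w-k)_+\,d\sigma dt&\le\eps E+M_\eps F,\label{trace}\\
 F(w,l)&\le M_1\,l^{-\delta}\Big(\frac{l}{l-k}\Big)^2E^{1/N}(E+F),\label{gain}\\
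 \int_{Q_T}w_+^q\,dxdt&\le M\big(1+E(w,1)\big)^\gamma.\label{start}
\end{align}
\end{proposition}

\begin{proof}
Replacing $w$ by $\min(w,\lambda)$ does not increase the right-hand sides, and the left-hand sides converge monotonically as $\lambda\to\infty$. So we may assume that $w$ is bounded above.

Let $g=w^{r-1}(w-k)_+$. Both $g$ and $\nabla g$ vanish a.e. outside $\{w>k\}$, and on this set
\[
 \nabla g=w^{r-2}\big(rw-(r-1)k\big)\nabla w+g\log w\,\nabla r .
\]
There we also have $w>1$, $g\le w^r$ and $0<\log w\le Nw^{1/N}$. Young's inequality and \eqref{qdelta} give
\[
 g+|\nabla g|\le M\big(w^{r-1}|\nabla w|+w^{r+1/N}\big)\le\eps|\nabla w|^p+M_\eps w^q .
\]
Therefore
\begin{equation}\label{key}
 \int_0^T\|g(t)\|_{W^{1,1}(\Omega)}\,dt\le\eps E+M_\eps F,
\end{equation}
and \eqref{trace} follows from \eqref{W11} after renaming $\eps$.

Next, H\"older's inequality in $x$, \eqref{W11} and \eqref{key} with $\eps=1$ yield
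\[
 \int_{Q_T}g\,(w-k)_+^{2/N}\,dxdt\le E^{1/N}\int_0^T\|g(t)\|_{L^{N/(N-1)}(\Omega)}\,dt\le ME^{1/N}(E+F).
\]
On $\{w>l\}$ we have $w-k\ge\theta w$ with $\theta=(l-k)/l<1$. There the integrand on the left is at least $\theta^{1+2/N}w^{r+2/N}\ge\theta^2l^\delta w^q$. This proves \eqref{gain}.

Finally, let $k=1$ and let $Y<\infty$ be the left-hand side of \eqref{start}. Choose $l$ by $l^\delta=8M_1(1+E)^{1/N}$. Then $l\ge2$, and \eqref{gain} shows that
\[
 Y\le l^{q^+}|Q_T|+F(w,l)\le l^{q^+}|Q_T|+\tfrac12(E+Y).
\]
Thus $Y\le2l^{q^+}|Q_T|+E\le M(1+E)^\gamma$.
\end{proof}

\begin{corollary}\label{integrability}
If $u\in\cW$, then $F(u,1)$ and $I(\pm u)$ are finite, and
\[
 |\cA|\in L^{p'(\cdot,\cdot)}(Q_T),\qquad (1+|u|)\,\cB\in L^1(Q_T),\qquad (1+|u|)\,\cC\in L^1(\Gamma_T).
\]
\end{corollary}

\begin{proof}
Apply \eqref{start} and then \eqref{trace}, with $k=1$, to $w=\pm u$. Since $q_1\le q$, and $w^{q_2}\le2w^{r-1}(w-1)$ where $w\ge2$, this gives the first claim. The others follow from (H1), (H3), (H4) and Young's inequality.
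\end{proof}

\section{Smoothing operators and the energy inequality}\label{sec:smoothing}

As $\Omega$ is Lipschitz, there are open sets $U_1,\dots,U_m$ covering $\overline\Omega$, balls $B_j$ contained in the unit ball, and $h_0\in(0,1)$ such that
\begin{equation}\label{cone}
 x+\rho y\in\Omega\quad\text{whenever } x\in U_j\cap\Omega,\ y\in B_j,\ 0\le\rho\le h_0 .
\end{equation}
Indeed, where $\Omega$ lies above a Lipschitz graph, one takes a small ball centered on the positive vertical axis. Choose nonnegative $\zeta_j\in C_0^\infty(U_j)$ with $\sum_j\zeta_j=1$ on $\overline\Omega$. For $v\in L^1(Q_T)$, extended by zero, and $0<h<h_0$ define
\[
 S_hv(t,x)=\sum_{j=1}^m\frac{\zeta_j(x)}{|B_j|}\int_{B_j}v(t,x+h^3y)\,dy,\qquad
 v_h(t,x)=\frac1h\int_t^{t+h}S_hv(t',x)\,dt' .
\]
If $0\le v\le\lambda$, then $S_hv$ and $v_h$ also take values in $[0,\lambda]$ on $Q_T$. Moreover, $v_h(T)=0$ and $\partial_tv_h(t)=\big(S_hv(t+h)-S_hv(t)\big)/h$ is bounded.

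\begin{lemma}\label{smoothing}
Assume (P). Let $0\le v\le\lambda$ and $|\nabla v|\in L^{p(\cdot,\cdot)}(Q_T)$. Then $v_h\in\cV$, and as $h\to0$,
\begin{enumerate}
\item $\|S_hv-v\|_{L^2(Q_T)}=O(h^{3/2})$;
\item $v_h\to v$ in $L^1(0,T;W^{1,1}(\Omega))$;
\item $\nabla v_h\rightharpoonup\nabla v$ weakly in $L^{p(\cdot,\cdot)}(Q_T)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{cone} we may integrate $\nabla v$ along the segments from $x$ to $x+h^3y$, which gives $\|S_hv-v\|_{L^1(Q_T)}\le mh^3\|\nabla v\|_{L^1(Q_T)}$. Now use $|S_hv-v|\le\lambda$.

(2) Consider the averages
\[
 P_jf(t,x)=\frac1{|B_j|}\int_0^1\!\int_{B_j}f(t+\theta h,x+h^3y)\,dyd\theta .
\]
They are contractions in $L^1(\R^{N+1})$, and $P_jf\to f$ in this space by continuity of translations. With $\nabla v$ extended by zero, \eqref{cone} implies that in $Q_T$
\begin{equation}\label{gradient}
 v_h=\sum_j\zeta_jP_jv,\qquad \nabla v_h=\sum_j\big(\zeta_jP_j\nabla v+(P_jv)\nabla\zeta_j\big).
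\end{equation}
Since $\sum_j\zeta_j=1$ and $\sum_j\nabla\zeta_j=0$ in $\Omega$, assertion (2) follows.

(3) Let $f=|\nabla v|$. Fix $z=(t,x)\in Q_T$ and let $p_0$ be the infimum of $p$ over all $(t',x')\in Q_T$ with $|t-t'|+|x-x'|\le2h$. Then
\[
 P_jf(z)\le\frac{\|f\|_{L^1(Q_T)}}{|B_j|\,h^{3N+1}},\qquad
 0\le p(z)-p_0\le\frac{\Lambda}{\log(e+1/(2h))}.
\]
Consequently $(P_jf(z))^{p(z)-p_0}\le c$ with $c$ independent of $z$ and $h$. By Jensen's inequality,
\[
 (P_jf(z))^{p(z)}\le c\,P_j(f^{p_0})(z)\le c\,\big(1+P_j(f^{p(\cdot,\cdot)})(z)\big).
\]
The integral of the right-hand side over $Q_T$ is at most $c\,(|Q_T|+\int_{Q_T}f^p\,dxdt)$. In view of \eqref{gradient} and $0\le P_jv\le\lambda$, the family $\nabla v_h$ is bounded in $L^{p(\cdot,\cdot)}(Q_T)^N$. Hence $v_h\in\cV$, and (3) follows from (2) and reflexivity.
\end{proof}

\begin{proposition}\label{energy}
Assume (H) and (P). Let $u$ be a weak subsolution of \eqref{problem} and let $k\in\R$ satisfy $k\ge\esssup_\Omega u_0$. Then, for every $\tau\in(0,T]$,
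\begin{equation}\label{energyineq}
\begin{split}
 &\frac12\into(u(\tau)-k)_+^2\,dx+\int_{Q_\tau}\cA\cdot\nabla(u-k)_+\,dxdt\\
 &\le\int_{Q_\tau}\cB\,(u-k)_+\,dxdt+\int_{\Gamma_\tau}\cC\,(u-k)_+\,d\sigma dt .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda>0$ let $G(y)=\int_k^y\min((s-k)_+,\lambda)\,ds$. This function is convex and Lipschitz, and $G(u_0)=0$. Put $v=G'(u)$ for $0<t<\tau$ and $v=0$ otherwise. By Lemma \ref{smoothing}, $\ph=v_h$ is admissible in \eqref{weak}.

Let $h<\tau$ and set $u(t)=u_0$ for $t<0$. After a shift in time, the first two terms of \eqref{weak} add up to
\[
 D_h=\int_{Q_\tau}\frac{u(t)-u(t-h)}{h}\,S_hv(t)\,dxdt .
\]
The difference quotient is $O(h^{-1})$ in $L^2(Q_\tau)$. By Lemma \ref{smoothing}(1), replacing $S_hv$ by $v$ thus changes $D_h$ by $O(h^{1/2})$. Since $(a-b)G'(a)\ge G(a)-G(b)$ and $G(u_0)=0$,
\begin{align*}
 D_h&\ge\frac1h\int_{Q_\tau}\big(G(u(t))-G(u(t-h))\big)\,dxdt-O(h^{1/2})\\
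 &=\frac1h\int_{\tau-h}^\tau\into G(u)\,dxdt-O(h^{1/2}).
\end{align*}
The last expression tends to $\into G(u(\tau))\,dx$, because $u\in C([0,T];L^2(\Omega))$.

For the other terms of \eqref{weak} we use Corollary \ref{integrability}. The one containing $\cA$ converges by Lemma \ref{smoothing}(3). Those containing $\cB$ and $\cC$ converge because $0\le v_h\le\lambda$ and, by Lemma \ref{smoothing}(2) and \eqref{W11}, $v_h\to v$ in both $L^1(Q_T)$ and $L^1(\Gamma_T)$. We arrive at
\[
 \into G(u(\tau))\,dx+\int_{Q_\tau}\cA\cdot\nabla v\,dxdt\le\int_{Q_\tau}\cB\,v\,dxdt+\int_{\Gamma_\tau}\cC\,v\,d\sigma dt .
\]
Letting $\lambda\to\infty$, we obtain \eqref{energyineq} by dominated convergence and Corollary \ref{integrability}.
\end{proof}

\section{Truncated energy estimates and proof of Theorem \ref{main}}\label{sec:proof}

\begin{proposition}\label{truncated}
Assume (H) and (P). Let $u$ be a weak subsolution of \eqref{problem} with $\kappa_*:=\max(1,\esssup_\Omega u_0)<\infty$. Then, for all $k\ge\kappa_*$,
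\[
 E(u,k)\le M\,I(u)\qquad\text{and}\qquad E(u,k)\le M\,F(u,k).
\]
\end{proposition}

\begin{proof}
Where $u>k\ge1$, conditions (H2)--(H4) and Young's inequality give
\begin{gather*}
 \cA\cdot\nabla u\ge a_3|\nabla u|^p-Mu^{q_1},\qquad
 |\cB|\,u\le\frac{a_3}2|\nabla u|^p+Mu^{q_1},\qquad
 |\cC|\le Mu^{q_2-1}.
\end{gather*}
Inserting these into \eqref{energyineq} and taking the supremum over $\tau$, we get
\[
 E(u,k)\le M\int_{\{u>k\}}u^{q_1}\,dxdt+M\int_{\Gamma_T}u^{q_2-1}(u-k)_+\,d\sigma dt .
\]
The first assertion is now clear. For the second, use $q_1\le q$ and $q_2\le r$, and absorb the boundary term by means of \eqref{trace} with small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in (A). For a number $\kappa\ge\kappa_*$ to be chosen, put
\[
 k_n=\kappa\,(2-2^{-n-1}),\qquad Y_n=F(u,k_n),\qquad n=0,1,2,\dots
\]

{\bf (I) The initial value.} Apply \eqref{start} to $w=u-\kappa_*$. By Proposition \ref{truncated}, $E(w,1)=E(u,\kappa_*+1)\le MI(u)$. Since $u\le3w$ on $\{u>k_0\}$, we find
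\begin{equation}\label{Y0}
 Y_0\le3^{q^+}\int_{Q_T}w_+^q\,dxdt\le M_2\,[1+I(u)]^\gamma .
\end{equation}

{\bf (II) The recursion.} We have $k_{n+1}\ge\kappa$, $k_{n+1}/(k_{n+1}-k_n)\le2^{n+3}$ and, by Proposition \ref{truncated}, $E(u,k_n)\le MY_n$. So \eqref{gain} with $k=k_n$ and $l=k_{n+1}$ gives
\begin{equation}\label{recursion}
 Y_{n+1}\le M_3\,\kappa^{-\delta}\,4^n\,Y_n^{1+1/N}.
\end{equation}

{\bf (III) The choice of $\kappa$.} Set
\[
 \beta=\frac{\gamma}{N\delta},\qquad C=\big(4^NM_3M_2^{1/N}\big)^{1/\delta},\qquad
 \kappa=\max\Big(\esssup_\Omega u_0,\ C\,[1+I(u)]^\beta\Big).
\]
Then $\kappa\ge\kappa_*$, and \eqref{Y0} shows that $M_3\kappa^{-\delta}Y_0^{1/N}\le4^{-N}$. If $Y_n\le4^{-Nn}Y_0$, then \eqref{recursion} yields
\[
 Y_{n+1}\le M_3\kappa^{-\delta}Y_0^{1/N}Y_n\le4^{-N(n+1)}Y_0 .
\]
By induction $Y_n\to0$, and therefore $F(u,2\kappa)=0$. This means that $(u-2\kappa)_+$ vanishes a.e. in $Q_T$, and so its trace vanishes a.e. on $\Gamma_T$. Part (A) is proved.

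If $u$ is a weak supersolution, then $-u$ is a weak subsolution for the data $-u_0$, $-\cA(t,x,-s,-\xi)$, $-\cB(t,x,-s,-\xi)$ and $-\cC(t,x,-s)$. These satisfy (H) with the same constants, so (B) follows from (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{autonomous}]
Hypothesis (P) entered only through Lemma \ref{smoothing}(3). If $p=p(x)$, take the identity in place of $S_h$, so that $v_h$ is the Steklov average of $v$. Then part (1) of that lemma is trivial and part (2) is continuity of translations in time. Jensen's inequality in $t$ gives $\int_{Q_T}|\nabla v_h|^p\,dxdt\le\int_{Q_T}|\nabla v|^p\,dxdt$, which implies $v_h\in\cV$ and part (3). The rest of the proof is unchanged.
\end{proof}

\end{document}
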